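\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{bbm}
\usepackage[tiny]{titlesec}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{axiom}{Axiom}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\two}{\mathbbm{2}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\sE}{s\mathcal{E}}
\newcommand{\Op}{\mathsf{Op}}
\newcommand{\Map}{\mathrm{Map}}

\title{Axioms and models of synthetic $\infty$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

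\begin{document}
\maketitle

\begin{abstract}
We give six axioms, stated in simplicial Homotopy Type Theory without modal operators, that characterize its intended semantics. An $\infty$-topos with a strict interval satisfies them if and only if it is a slice of the $\infty$-topos of simplicial objects in a Postnikov complete $\infty$-topos. No further axiom can exclude the slices. We also deduce a characterization of the bisimplicial sets model up to equivalence.
\end{abstract}

\section{Introduction}

The homotopy theory of $(\infty,1)$-categories can be recognized from a short list of its properties. This was shown by To\"en \cite{Toen}, and in all dimensions by Barwick and Schommer-Pries \cite{BSP}. Their axioms describe a model from the outside. Riehl and Shulman \cite{RS} proposed a language for working inside one. In their \emph{simplicial Homotopy Type Theory}, or sHoTT, there is a strict interval $\two$, and the $\infty$-categories are the \emph{Rezk types}. The intended models are the $\infty$-toposes $\sE$ of simplicial objects in an $\infty$-topos $\E$, where the closed Rezk types are the $\infty$-categories internal to $\E$ \cite{RS,Wei}. When $\E$ is the $\infty$-topos $\Sp$ of spaces, this is the bisimplicial sets model.

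A good deal of category theory has been developed in this language, including cocartesian fibrations \cite{BW} and limits and colimits \cite{Bar}. In the latter paper Bardomiano Mart\'inez raises the question of whether sHoTT captures the whole of $(\infty,1)$-category theory. As it stands, the theory also describes quite different things. If we interpret $\two$ as the two-element set in $\Sp$, then all hom types are contractible and the Rezk types are the propositions. Rasekh \cite{Ras} has given subtler models that are not categories of simplicial objects.

The usual remedy is to enlarge the language by modal operators, such as the core $\flat$, and to postulate how they interact with the interval \cite{MR,GWB1,GWB2}. These postulates were chosen to carry out particular constructions. To our knowledge, no list of axioms for sHoTT has been shown to determine its semantics. We give such a list here, in the original language.

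\subsection{Axioms and models}

Throughout, $\infty$-topos means Grothendieck $\infty$-topos. The axioms are stated in Section~\ref{sec:axioms}.

\begin{theorem}\label{thm:main}
An $\infty$-topos $\F$ with a strict interval satisfies Axioms~\ref{ax:dual}--\ref{ax:conv} if and only if there are a Postnikov complete $\infty$-topos $\E$, an object $\Gamma$ of $\sE$, and an equivalence
\[\F\simeq \sE/\Gamma\]
that takes the interval of $\F$ to $\Gamma\times\Delta^1$.
\end{theorem}

The slice $\sE/\Gamma$ is the intended model seen in a context $\Gamma$. Every sentence that holds in $\sE$ holds in its slices, so no axiom can remove them. The context does disappear under external conditions, similar to those in Lawvere's characterization of the category of sets \cite{Law}.

\begin{theorem}\label{thm:cat}
An $\infty$-topos with a strict interval is equivalent to the bisimplicial sets model $s\Sp$ if and only if it satisfies Axioms~\ref{ax:dual}--\ref{ax:conv}, excluded middle for flat propositions, and the following two conditions:
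\begin{enumerate}
\item[(a)] every covering family of the terminal object has a member with a section;
\item[(b)] the only closed elements of $\two$ are $0$ and $1$.
\end{enumerate}
\end{theorem}

These are theorems about models, like Dedekind's characterization of the natural numbers. We do not claim that every valid sentence is derivable, which G\"odel's theorem rules out. We say nothing about models that are not $\infty$-toposes, such as the filter products of \cite{Ras}. Also, Axioms~\ref{ax:dual}--\ref{ax:cover} hold in $\sE$ for every $\E$, but we classify only their Postnikov complete models.

The first difficulty is to find $\E$ inside $\F$ without using $\flat$. The discrete types will not do, because a family of discrete types may still vary along the arrows of its context. We call a type \emph{flat} if every map into it from a convex shape is uniquely constant, unless the shape is empty. This is an ordinary predicate on types. We prove that the closed flat types form an $\infty$-topos $\E$, that the resulting functor $\sE\to\F$ preserves dependent products of truncated families, and that it is therefore a slice projection.

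Some of the axioms have a history. Axiom~\ref{ax:dual} consists of consequences of Blechschmidt's duality principle \cite{Ble}, which was brought to sHoTT in \cite{GWB1}; see also \cite{SY}. His internal description of quasi-coherent modules suggested our definition of flatness, and he asks the analogous recognition question for big Zariski toposes. The first two parts of Axiom~\ref{ax:choice} are modelled on the local choice principles of \cite{CCH,Wil}, and the third on the collection axiom of \cite{JM}. Example~\ref{ex:colour} shows that Axiom~\ref{ax:dual} and those first two parts are not enough.

\subsection{Outline}

Section~\ref{sec:prelim} fixes notation and recalls what we need about $\infty$-toposes. In Section~\ref{sec:axioms} we define flat types, state the axioms and verify them for simplicial objects. The converse takes three steps. Section~\ref{sec:flat} constructs the base $\E$, Section~\ref{sec:pi} compares dependent products in $\sE$ and in $\F$, and Section~\ref{sec:slice} constructs $\Gamma$. Finally, in Section~\ref{sec:bisim} we turn to the bisimplicial sets model.

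\section{Shapes, $\infty$-toposes and simplicial objects}\label{sec:prelim}

\subsection{Shapes}

We work in Homotopy Type Theory \cite{HoTT} with univalent universes, pushouts and a \textbf{strict interval}. This is a set $\two$ with a total order, a least element $0$ and a greatest element $1\neq0$. We write $\wedge$ and $\vee$ for minimum and maximum. As in \cite{BW,GWB1}, the interval is a type, and extension types are fibers of restriction maps. The words ``merely'' and ``or'' refer to propositional truncation. A map is $k$-connected if its fibers have contractible $k$-truncations.

The $n$-simplex is
\[\Delta^n:\equiv\{t:\two^n\mid t_1\geq\dots\geq t_n\},\]
and we put $t_0:\equiv1$ and $t_{n+1}:\equiv0$. An \textbf{operator} is a monotone map $\alpha:[m]\to[n]$. It induces a map $\Delta^m\to\Delta^n$ by $\alpha(s)_j:\equiv s_{\min\{i\,\mid\,\alpha(i)\geq j\}}$, where $\min\emptyset=m+1$. Let $\Op_n$ be the countable set of operators with target $[n]$. The \textbf{cell} of $\alpha$ over $t:\Delta^n$ is the fiber
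\[C_\alpha(t):\equiv\{s:\Delta^m\mid\alpha(s)=t\}.\]
For the $j$-th coface this is the proposition $t_j\leq t_{j+1}$. For the $j$-th codegeneracy it is the segment $[t_{j+1},t_j]$, where $[a,b]:\equiv\{i:\two\mid a\leq i\leq b\}$. For a non-empty $\tau\subseteq[n]$ we write $t\in\tau$ if $t$ lies on the face spanned by $\tau$. Surjective operators have sections, so $C_\alpha(t)$ is inhabited if and only if $t\in\operatorname{im}\alpha$.

\begin{definition}
A \textbf{convex shape} is a type $\{s:\two^k\mid\psi(s)\}$, where $k\geq0$ and $\psi$ is a finite conjunction of inequalities. Each side of each inequality is a coordinate of $s$ or a given element of $\two$, called a parameter.
\end{definition}

The interval, the segments, the cells and the propositions $a\leq b$ are convex shapes.

\subsection{Models}

A \textbf{model} is an $\infty$-topos $\F$ with a strict interval. Type theory is interpreted in $\F$ by \cite{Shu}, and as usual we identify the interpretation with the $\infty$-topos that it presents. A family over a context $W$ is an object of $\F/W$. We assume that there are arbitrarily large inaccessible cardinals. A sentence \textbf{holds} in $\F$ if it is true whenever its universes classify the relatively $\kappa$-compact maps for sufficiently large inaccessible $\kappa$.

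A \textbf{cover} is an effective epimorphism. A statement of mere existence holds over $W$ exactly when it has a witness over each member of a covering family of $W$. For a set $S$ we also write $S$ for the constant object $\coprod_S1$, which has decidable equality. The type $\N$ is constant, so an internal natural number is locally an external one. An \textbf{inverse image functor} is a functor between $\infty$-toposes that preserves small colimits and finite limits. It preserves dependent sums, identity types, truncations and covers.

An $\infty$-topos is \textbf{Postnikov complete} if every object is the limit of its Postnikov tower, and every Postnikov tower is the Postnikov tower of its limit \cite[\S5.5.6]{HTT}. All presheaf $\infty$-toposes are examples.

\begin{lemma}\label{lem:post}
An $\infty$-topos $\F$ is Postnikov complete if and only if the following hold in all of its slices:
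\begin{enumerate}
\item an object that is $k$-connected for all $k$ is terminal;
\item if $\cdots\to A_1\to A_0$ is a tower in which each $A_{n+1}\to A_n$ is $n$-connected, then each projection $\lim A\to A_n$ is $n$-connected.
\end{enumerate}
In particular, Postnikov completeness passes to slices.
\end{lemma}
\begin{proof}
By (2), a Postnikov tower is the Postnikov tower of its limit. Then $A\to\lim\tau_kA$ is $k$-connected for all $k$, so it is an equivalence by (1).

Conversely, a Postnikov complete $\infty$-topos is hypercomplete, which is (1). For (2) we may compute in $\F$ itself. Exchanging limits gives $\lim_nA_n\simeq\lim_k\lim_n\tau_kA_n\simeq\lim_k\tau_kA_k$, and $(\tau_kA_k)_k$ is a Postnikov tower. Hence $\tau_{n+1}\lim A\simeq\tau_{n+1}A_{n+1}$. So $\lim A\to A_n$ is $n$-connected after $(n+1)$-truncation, and therefore $n$-connected.
\end{proof}

\subsection{Simplicial objects}

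Let $\E$ be an $\infty$-topos and $\sE:=\mathrm{Fun}(\Delta^{op},\E)$, with interval $\Delta^1$. We regard an object $e$ of $\E$ as a constant simplicial object, so that $\sE/e\simeq s(\E/e)$. We call the objects $e\times\Delta^n$ \textbf{generators}; every object is covered by generators.

A family $A$ over $\Delta^n$ is a functor $(\Delta/[n])^{op}\to\E$. Its value $A(\alpha)$ is the object of sections over $\alpha:\Delta^m\to\Delta^n$. In the context $e\times\Delta^n$ we have the generic point $t:\Delta^n$, and every element of $\two$ is, locally on $e$, one of $t_0,\dots,t_{n+1}$. Limits and truncations are computed levelwise, so $\sE$ is Postnikov complete if $\E$ is.

\begin{lemma}\label{lem:class}
Let $\F$ be a hypercomplete model. Every inverse image functor $\E\to\F$ extends to an inverse image functor $\sE\to\F$ that takes $\Delta^1$ to $\two$ as an ordered object.
\end{lemma}
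\begin{proof}
The $1$-topos of simplicial sets classifies strict intervals \cite[VIII.8]{MM}. Thus $\two$ determines a geometric morphism from $\F$ to the associated $1$-localic $\infty$-topos \cite[6.4.5.7]{HTT}. As $\F$ is hypercomplete, it factors through the hypercompletion, which is $s\Sp$ \cite[6.5.2.13--14]{HTT}. Finally, $\sE\simeq\E\otimes s\Sp$ is the product of the $\infty$-toposes $\E$ and $s\Sp$ \cite[4.8.1.19]{HA}.
\end{proof}

\section{Flat types and the axioms}\label{sec:axioms}

Let $Y$ and $Q$ be types. The join $Y*\neg Q$ is the pushout of $Y\leftarrow Y\times\neg Q\to\neg Q$. If $\neg Q$ holds then $Y^Q$ is contractible. Hence the inclusion of constant functions $Y\to Y^Q$ extends canonically to the join.

\begin{definition}
A type $Y$ is \textbf{flat} if for every convex shape $Q$ the map
\[Y*\neg Q\longrightarrow Y^Q\]
is an equivalence. We write $\U_\flat$ for the type of flat types in $\U$.
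\end{definition}

If $Y$ is flat and $Q$ is inhabited, then $Y\to Y^Q$ is an equivalence. In particular flat types are discrete. For any $Q$ and any $h:Q\to Y$, either $Q$ is empty or $h$ is merely constant. The type $\emptyset$ is flat. Both sides of the map above are left exact in $Y$, the left one being a closed modality \cite{RSS}. So flat types are closed under finite limits, including identity types, and a map between flat types has flat fibers.

\subsection{The axioms}

\begin{axiom}[Duality]\label{ax:dual}
Let $a,b:\two$.
\begin{enumerate}
\item Every $h:\two\to\two$ satisfies $h(i)=h(0)\vee(i\wedge h(1))$.
\item Every function $(a\leq b)\to\two$ is merely constant at some $c:\two$.
\item Each of the propositions ``$a\leq b$'' and ``$a=1$ and $b=0$'' is equivalent to the negation of the other.
\end{enumerate}
\end{axiom}

\begin{axiom}[Flat universe]\label{ax:univ}
The types $\N$ and $\U_\flat$ are flat. Flat types are closed under dependent sums, dependent products and pushouts.
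\end{axiom}

\begin{axiom}[Local choice]\label{ax:choice}
Let $B$ be a family of merely inhabited types over $X$.
\begin{enumerate}
\item If $X$ is a proposition $a\leq b$, then $B$ merely has a section.
\item If $X$ is $\two$, there merely exist $n$ and $t:\Delta^n$ such that $B$ has a section over each segment $[t_{j+1},t_j]$, for $0\leq j\leq n$.
\item If $X$ is flat, there merely exist a flat type $X'$, a surjection $v:X'\to X$ and a section of $B\circ v$.
\end{enumerate}
\end{axiom}

\begin{axiom}[Finiteness]\label{ax:fin}
If $X$ is flat and $h:X\to\two$, there merely exist $n$, $t:\Delta^n$ and $c:X\to\{0,\dots,n+1\}$ such that $h(x)=t_{c(x)}$ for all $x$.
\end{axiom}

\begin{axiom}[Covering]\label{ax:cover}
For every type $A$ there merely exist $n$, $t:\Delta^n$, a flat type $X$, a function $\alpha:X\to\Op_n$ and a surjection
\[\sum_{x:X}C_{\alpha(x)}(t)\longrightarrow A.\]
\end{axiom}

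\begin{axiom}[Convergence]\label{ax:conv}
A type that is $k$-connected for all $k$ is contractible. If each map $A_{n+1}\to A_n$ in a tower is $n$-connected, then so is each projection $\lim A\to A_n$.
\end{axiom}

By Lemma~\ref{lem:post}, Axiom~\ref{ax:conv} holds in $\F$ exactly when $\F$ is Postnikov complete. Axiom~\ref{ax:cover} is the internal form of the fact that a simplicial object is covered by its simplices. It will be useful to name the families that occur in it.

\begin{definition}
A \textbf{cellular family} over $Y$ is a family of the form
\[K(y):\equiv\sum_{x:D(y)}C_{\alpha(y,x)}(t(y)),\]
where $D$ is a family of flat types, $t:Y\to\Delta^n$, and $\alpha$ takes values in $\Op_n$.
\end{definition}

\subsection{Validity in simplicial objects}

Here $\E$ is an arbitrary $\infty$-topos.

\begin{lemma}\label{lem:gen}
Consider the families over a generator $e\times\Delta^n$ of $\sE$.
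\begin{enumerate}
\item The functor $Y\mapsto Y\times\Delta^n$ is an equivalence from $\E/e$ to the flat families.
\item Every family is covered by a cellular family.
\end{enumerate}
\end{lemma}
\begin{proof}
Replacing $\E$ by $\E/e$, we may assume $e=1$.

(1) The functor is fully faithful since $\Delta^n$ is weakly contractible. To show that $Y\times\Delta^n$ is flat, we pass to a further generator and again absorb its constant factor into $\E$. We then have a convex shape $Q$ over some $\Delta^l$. Its parameters are locally maps $\Delta^l\to\Delta^1$, and it suffices to compare the values of $Y*\neg Q$ and $Y^Q$ at the top simplex. Now $Q$ is the nerve of a subposet of $[l]\times[1]^k$ that is closed under meets. If it is empty, both values are terminal. Otherwise it has a least element and is weakly contractible. In that case $\neg Q$ is empty at the top simplex, and both values are $Y$.

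Conversely, let $A$ be flat and $\alpha:[l]\to[n]$ with $l\geq1$. Over $\Delta^l$, take for $Q$ the $j$-th face and evaluate at the top simplex. We find that $A(\alpha)\to A(\alpha\delta_j)$ is an equivalence. So face operators act invertibly, and hence so do degeneracies. Since $\Delta/[n]$ has a terminal object, $A$ is constant.

(2) The map $\coprod_{\alpha:[m]\to[n]}A(\alpha)\times\Delta^m\to A$ is a cover. Its domain is cellular, with $D=\coprod_\alpha A(\alpha)$.
\end{proof}

\begin{proposition}\label{prop:sound}
Axioms~\ref{ax:dual}--\ref{ax:cover} hold in $\sE$ and in all its slices. If $\E$ is Postnikov complete, so does Axiom~\ref{ax:conv}.
\end{proposition}
\begin{proof}
It suffices to treat $\sE$, and to check each instance over a generator. After changing $\E$ to a slice, the context is $\Delta^n$, and the given elements of $\two$ are coordinates of the generic point $t$. Then $a\leq b$ is empty or a face of $\Delta^n$.

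The object of maps from a finite simplicial set to $\Delta^1$ is a finite constant set. So Axiom~\ref{ax:dual} reduces to statements about finite posets. Part (1) holds for monotone maps $[n]\times[1]\to[1]$. Part (2) says that a monotone map from a subset of $[n]$ to $[1]$ extends to $[n]$. Part (3) says that the negation of a face is the face on the remaining vertices.

The functor of Lemma~\ref{lem:gen}(1) preserves colimits and dependent sums. It preserves dependent products because simplices are weakly contractible. The same lemma shows that every operator acts invertibly on $\U_\flat$. So $\U_\flat$ is a constant simplicial object, hence flat. This gives Axiom~\ref{ax:univ}.

In Axiom~\ref{ax:choice}, the family $B$ is a levelwise cover of $X$. A face is a simplex, and the total space of each segment $[t_{j+1},t_j]$ is a simplex $\Delta^{n+1}$. The object of sections of $B$ over any of these simplices covers $1$ in $\E$, which gives (1) and (2). For (3), write the flat family as $X\times\Delta^n$, and let $X'\to X$ be the value of $B$ at the top simplex.

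A map $X\times\Delta^n\to\Delta^1$ is a map $X\to\{0,\dots,n+1\}$, which gives Axiom~\ref{ax:fin}. Axiom~\ref{ax:cover} is Lemma~\ref{lem:gen}(2), and Axiom~\ref{ax:conv} follows from Lemma~\ref{lem:post}.
\end{proof}

\section{The $\infty$-topos of flat types}\label{sec:flat}

In this section and the next, $\F$ is a model of Axioms~\ref{ax:dual}--\ref{ax:conv}, and $\E\subseteq\F$ is the full subcategory of closed flat types. By Axiom~\ref{ax:univ}, finite sets are flat, and so is every decidable subtype of a flat type.

\begin{lemma}\label{lem:quot}
Let $X\to Y$ be a surjection. If $X$ is flat and $Y$ has decidable equality, then $Y$ is flat.
\end{lemma}
\begin{proof}
By the join construction \cite{Rij}, $Y$ is the colimit of a sequence $X_0\to X_1\to\cdots$ over $Y$. Here $X_0=X$, and $X_{k+1}$ is the pushout of $X\leftarrow X\times_YX_k\to X_k$. The fiber product is a decidable subtype of $X\times X_k$, so each $X_k$ is flat by induction. A sequential colimit is built from pushouts and sums over $\N$.
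\end{proof}

The axioms do not mention arbitrary sets of the metatheory, so it is not clear that $\E$ is closed under large coproducts. We prove this by counting, in an argument reminiscent of Kunen's theorem on elementary embeddings \cite{Kun}. It uses that $\F$ has a small generating set.

\begin{proposition}\label{prop:const}
For every set $S$, the constant object $S$ is flat.
\end{proposition}
\begin{proof}
Fix a small generating set of $\F$, and an infinite cardinal $\mu$ bounding the number of subobjects of each of its members. Subsets give decidable subtypes. So it suffices to show, for each $\lambda\geq\mu$, that a set of cardinality $\lambda$ is flat.

Let $S$ have cardinality $\lambda^+$ and apply Axiom~\ref{ax:cover} to it. We obtain a covering family of $1$ by members $W$ of the generating set. Over each $W$ we have an external number $n$, a point $t:\Delta^n$, a flat type $X$ and a surjection
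\[q:\sum_{x:X}C_{\alpha(x)}(t)\to S.\]
Flatness is a proposition, so it is enough to work over one such $W$.

For a non-empty $\tau\subseteq[n]$, let $W_\tau\subseteq W$ be the subobject where $t\in\tau$. Let $X_\tau\subseteq X$ be the decidable subtype where $\operatorname{im}\alpha(x)=\tau$. Over $W_\tau$, the cell belonging to $x:X_\tau$ is an inhabited convex shape. Since the two-element set is flat, every decidable predicate on this cell is constant. Hence $q(x,-)$ is constant, and $q$ induces a map $q_\tau:X_\tau\to S$ over $W_\tau$.

For $\sigma\in S$, let $W_{\tau,\sigma}\subseteq W_\tau$ be the subobject where $q_\tau^{-1}(\sigma)$ is merely inhabited. Surjectivity of $q$ gives
\[W=\bigcup_\tau W_{\tau,\sigma}\qquad\text{for every }\sigma\in S.\]
The function $\sigma\mapsto(W_{\tau,\sigma})_\tau$ takes at most $\mu$ values. It therefore has a constant value $(V_\tau)_\tau$ on some subset $S'\subseteq S$ of cardinality $\lambda$. Over $V_\tau$ the flat type $q_\tau^{-1}(S')$ surjects onto $S'$, so $S'$ is flat over $V_\tau$ by Lemma~\ref{lem:quot}. The $V_\tau$ cover $W$, so $S'$ is flat over $W$.
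\end{proof}

\begin{proposition}\label{prop:base}
The subcategory $\E$ is closed under small limits and colimits in $\F$, and it is a Postnikov complete $\infty$-topos.
\end{proposition}
\begin{proof}
A set-indexed family of objects of $\E$ is a flat family over a constant object. By Proposition~\ref{prop:const} and Axiom~\ref{ax:univ}, its coproduct and its product are flat. Since $\E$ is also closed under pushouts and pullbacks, it is closed under all small limits and colimits.

There are countably many formulas defining convex shapes. One with $r$ parameters gives a family $Q$ over $\two^r$, and a natural transformation $(-)*\neg Q\to(-)^Q$ between accessible functors $\F\to\F/\two^r$. The category $\E$ is the full subcategory on which all of these are invertible. It is therefore accessible \cite[5.4.6.6, 5.4.7.3]{HTT}, and so presentable. It inherits the Giraud axioms \cite[6.1.0.6]{HTT} from $\F$. The inclusion is fully faithful and preserves limits and truncations, so $\E$ also inherits Postnikov completeness.
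\end{proof}

\section{Preservation of dependent products}\label{sec:pi}

Put $\G:=\sE$. By Lemma~\ref{lem:class}, the inclusion of $\E$ extends to an inverse image functor
\[f^*:\G\to\F\]
that preserves the interval. By Proposition~\ref{prop:sound}, the axioms are available in $\G$ as well as in $\F$. By Lemma~\ref{lem:gen}, the flat families of $\G$ are those that are locally pulled back from maps in $\E$. Hence $f^*$ preserves flat families.

\subsection{Standard sections}

A \textbf{stage} is a map $z:W\to f^*Z$, with $W$ in $\F$ and $Z$ in $\G$. Let $Y$ be a family over $Z$, and $X$ a family over $Y$. Applying $f^*$ and pulling back along $z$ gives a family $Y_z$ over $W$ and a family $X_z$ over $Y_z$. A section of $X_z$ over $Y_z$ is \textbf{standard} if it can be identified with the image of a section of $X$ over $Y$. This applies in particular to functions $Y_z\to\two$ and to elements of $\two$ over $W$.

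A \textbf{refinement} of $z$ consists of a covering family $(W_i\to W)$, maps $Z_i\to Z$ in $\G$, and stages $W_i\to f^*Z_i$ lying over $z$. After a refinement we pull back all data, treat each $i$ separately, and keep the old names. Refinements compose, and standard sections remain standard. The comparison map over $f^*Z$,
\[c:f^*\Big(\prod_{y:Y}X(y)\Big)\longrightarrow\prod_{y:f^*Y}(f^*X)(y),\]
is a cover if and only if, at every stage, every section of $X_z$ over $Y_z$ becomes standard after a refinement.

The following can always be arranged by a refinement.
\begin{enumerate}
\item[(R1)] A mere existence statement or disjunction that holds over $W$ in $\F$, or over $Z$ in $\G$, has a witness. Also, $Z$ is a generator. For these we pass to a covering family of $W$, or to one of $Z$ and its pullback to $W$.
\item[(R2)] A given section of $A_z$ over $W$ is standard. For this we replace $Z$ by the total space of $A$. In particular, given elements of $\two$ become standard, and an inequality between standard elements that holds over $W$ then holds over $Z$.
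\item[(R3)] A given flat type over $W$ is $A_z$ for a flat family $A$ over $Z$. Indeed, it is classified by a map $W\to\U_\flat$, and the universal flat family over $\U_\flat$ is a map in $\E$ by Axiom~\ref{ax:univ}. We replace $Z$ by $Z\times\U_\flat$.
\end{enumerate}

\begin{definition}
A family $Y$ over $Z$ in $\G$ is \textbf{elementary} if it is of one of three kinds: a flat family; a segment $[a,b]$ with $a\leq b$; or a proposition $a\leq b$. Here $a,b:Z\to\two$.
\end{definition}

\begin{lemma}\label{lem:nine}
Let $Y$ be elementary over $Z$, and let $z$ be a stage. Each of the following can be arranged by a refinement.
\begin{enumerate}
\item For a flat family $D$ over $Y$, a given section of $D_z$ is standard.
\item A given function $Y_z\to\two$ is standard.
\item Given $h,h':Y\to\two$ in $\G$ with $h\leq h'$ on $Y_z$, we have $h\leq h'$ on $Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
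\emph{Suppose that $Y$ is flat.}

(1) Take $Z=e\times\Delta^n$. By Lemma~\ref{lem:gen}, $D\to Y\to Z$ is pulled back from maps $D_0\to Y_0\to e$ in $\E$. Form the dependent product $T\to e$ of $D_0$ along $Y_0\to e$ in $\F$. By Axiom~\ref{ax:univ}, $T$ lies in $\E$, and hence so does the evaluation map $T\times_eY_0\to D_0$. The given section is classified by a map $W\to T$ over $e$. It becomes standard over $Z\times_eT$.

(2) By Axiom~\ref{ax:fin} the function is $y\mapsto t_{c(y)}$. We make $t$ standard by (R2), and $c$ standard by (1).

(3) Apply Axiom~\ref{ax:fin} in $\G$. It splits $Y$ into finitely many flat summands, on each of which $h$ and $h'$ are given by elements $a,b$ of $\two$ over $Z$. We may assume that there is one summand, so that $Y_z\to(a\leq b)$ holds over $W$. Let $Q$ be the convex shape ``$a=1$ and $b=0$''. Then $Q\to\neg Y_z$. The type $\neg Y_z$ is flat, so $\neg Q$ or $\neg Y_z$ holds. In the first case $a\leq b$ by Axiom~\ref{ax:dual}(3), and we use (R2). In the second case we apply (1) with $D=\emptyset$, and $Y$ becomes empty.

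\medskip
\emph{Suppose that $Y$ is a segment $[a,b]$.} This is an inhabited convex shape.

(1) Since $\U_\flat$ is flat in $\G$, the family $D$ is pulled back from a flat family $D_0$ over $Z$. The section is a map from a segment to the flat type $(D_0)_z$, so it is constant. We make its value standard by (R2).

For (2) and (3), consider the retraction $r(i):\equiv a\vee(i\wedge b)$ of $\two$ onto $[a,b]$. Axiom~\ref{ax:dual}(1), applied to $h\circ r$, shows in both $\F$ and $\G$ that every $h:[a,b]\to\two$ satisfies
\[h(i)=h(a)\vee(i\wedge h(b)).\]
So $h$ is standard as soon as $h(a)$ and $h(b)$ are, and $h\leq h'$ as soon as this holds at $a$ and at $b$. Now use (R2).

\medskip
\emph{Suppose that $Y$ is a proposition $a\leq b$.} If $Y_z$ is empty, then $a=1$ and $b=0$ over $W$ by Axiom~\ref{ax:dual}(3). After (R2), $Y$ is empty and there is nothing to prove.

(1) Since $\U_\flat$ is flat in $\G$, we may assume that $Y$ is empty or that $D$ is pulled back from a flat family $D_0$ over $Z$. In the latter case, flatness of $(D_0)_z$ shows that $Y_z$ is empty or the section is constant. We use (R2) as before.

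(2) This follows from Axiom~\ref{ax:dual}(2) and (R2).

(3) By Axiom~\ref{ax:dual}(2) in $\G$, we may assume that $h$ and $h'$ are constant at elements $c$ and $d$ over $Z$. By (R2), it is enough to prove, in both $\F$ and $\G$, that
\[\big((a\leq b)\to(c\leq d)\big)\quad\Longleftrightarrow\quad c\wedge b\leq d\ \text{ and }\ c\leq d\vee a.\]
Assume the right side and $a\leq b$. Then $c\leq d\vee b$, so $c=(c\wedge d)\vee(c\wedge b)\leq d$. Conversely, assume the left side. If $c\wedge b=1$ and $d=0$, then $a\leq b$ and hence $1\leq0$, which is absurd. Thus $c\wedge b\leq d$ by Axiom~\ref{ax:dual}(3). In the same way, $c=1$ and $d\vee a=0$ is absurd, so $c\leq d\vee a$.
\end{proof}

\begin{lemma}\label{lem:cell}
Let $Y$ be elementary over $Z$, and let $K$ be a cellular family over $Y$. At any stage $z$, every section of $K_z$ over $Y_z$ becomes standard after a refinement.
\end{lemma}
\begin{proof}
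Write $K(y)=\sum_{x:D(y)}C_{\alpha(y,x)}(t(y))$. By Lemma~\ref{lem:nine}(1), we may assume that the first component of the section comes from a section $d$ of $D$. This gives a map $\beta:Y\to\Op_n$ in $\G$, namely $\beta(y)=\alpha(y,d(y))$. Let $[m(y)]$ be the source of $\beta(y)$. The second component of the section assigns to each $y$ a list of $m(y)$ elements of $\two$. These are subject to finitely many inequalities, determined by $\beta(y)$ and $t(y)$.

If $Y$ is flat, these lists form a single function to $\two$ on the flat family $\sum_{y:Y}\{1,\dots,m(y)\}$. Likewise, the constraints form a single inequality between two functions on a flat family. We apply parts (2) and (3) of Lemma~\ref{lem:nine} to these families.

Otherwise $Y$ is a convex shape. Since $\Op_n$ is flat in $\G$, we may assume that $Y$ is empty or that $\beta$ is constant at one operator. We then apply parts (2) and (3) finitely many times.
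\end{proof}

\subsection{Truncated families}

\begin{theorem}\label{thm:pi}
Let $Y$ be a family over $Z$ in $\G$, and let $X$ be a family of $k$-truncated types over $Y$. Then the comparison map $c$ for $\prod_{y:Y}X(y)$ is an equivalence.
\end{theorem}
\begin{proof}
We use induction on $k$, for all $Z$ and $Y$ at once. The case $k=-2$ is trivial, so let $k\geq-1$. By function extensionality, the map induced by $c$ on identity types is the comparison map for a family of identity types of $X$. By the induction hypothesis, $c$ is a monomorphism. It remains to show that any section $s$ of $X_z$ over $Y_z$ becomes standard after a refinement.

\medskip
\emph{Step 1: it suffices to find a cover $v:Y'\to Y$ in $\G$ such that $s\circ v$ is standard.} Suppose that $s\circ v$ comes from a section $s'$ over $Y'$. Write $Y'(y)$ for the fiber of $v$, and define in $\G$
\[X'(y):\equiv\sum_{x:X(y)}\ \prod_{y':Y'(y)}(x=s'(y')).\]
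This is a fiber of the inclusion of constant functions $X(y)\to X(y)^{Y'(y)}$. That map merely has a retraction $\rho$, since $Y'(y)$ is merely inhabited. The fibers of a section of $\rho$ are identity types in the fibers of $\rho$, which are $k$-truncated. Hence $X'(y)$ is $(k-1)$-truncated.

By the induction hypothesis, $f^*$ preserves the product in the definition of $X'$. So $s$, together with the identification of $s\circ v$ with $s'$, is a section of $X'_z$. By the induction hypothesis again, this section becomes standard after a refinement. Its first component is $s$.

\medskip
\emph{Step 2: elementary families.} Let $Y$ be elementary. We may assume that $Z=e\times\Delta^n$, and that any parameters $a,b$ are coordinates of the generic point $t$. Then $Y$ is empty, or a generator, or a finite union of segments $[t_{j+1},t_j]$, each of which is a generator. By Step~1 we may treat these segments one at a time. So assume that $Y$ is a generator. By Lemma~\ref{lem:gen}(2), there is a cover $K\to X$ by a cellular family over $Y$. This cover persists under later refinements.

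For $y:Y_z$, let $B(y)$ be the fiber of $K_z(y)\to X_z(y)$ over $s(y)$. It is merely inhabited. We claim that, after a refinement, there is a cover $v:Y'\to Y$ in $\G$ such that $Y'$ is a finite sum of elementary families over $Z$ and $B$ has a section over $Y'_z$.

If $Y$ is a proposition $a\leq b$, take $Y'=Y$ and use Axiom~\ref{ax:choice}(1).

If $Y$ is a segment, let $r:\two\to Y$ be the retraction used above. Apply Axiom~\ref{ax:choice}(2) to $B\circ r$, and make the resulting point $t'$ standard. Let $Y'$ be the sum of the segments $[t'_{j+1},t'_j]$, mapping to $Y$ by $r$. This is a cover because the interval of $\G$ is totally ordered.

If $Y$ is flat, Axiom~\ref{ax:choice}(3) gives a flat type surjecting onto $Y_z$, over which $B$ has a section. By (R3) and Lemma~\ref{lem:nine}(1), we may assume that this surjection comes from a map $v:Y'\to Y$ of flat families in $\G$. The family $y\mapsto\|Y'(y)\|$ is flat by Lemma~\ref{lem:gen}(1), and it has a section over $Y_z$. By Lemma~\ref{lem:nine}(1), $v$ becomes a cover after a further refinement. This proves the claim.

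Thus $s\circ v$ lifts to a section of $K_z$. By Lemma~\ref{lem:cell}, applied to each summand of $Y'$, the lift becomes standard. Hence so does $s\circ v$, and Step~1 applies.

\medskip
\emph{Step 3: arbitrary families.} Call a map of $\G$ \emph{good} if $f^*$ preserves the dependent products of $k$-truncated families along it. Elementary families are good by Step~2. Good maps are closed under composition, since products of $k$-truncated types are $k$-truncated. They are closed under coproducts of maps, since the condition is local on the base.

Refine so that $Z$ is a generator. By Lemma~\ref{lem:gen}(2), there is a cover $v:K\to Y$ by a cellular family $K=\sum_{x:D}C_{\alpha(x)}(t)$ over $Z$. The map $D\to Z$ is flat, hence good. Over the summand of $D$ where $\alpha$ takes a given value, $K\to D$ is a pullback of that operator. Factoring the operator into cofaces and codegeneracies writes this pullback as a composite of elementary families. So $K\to Z$ is good. Therefore $s\circ v$ becomes standard after a refinement, and Step~1 finishes the proof.
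\end{proof}

\section{Models as slices}\label{sec:slice}

We need a way to recognize slice projections. The usual criterion \cite[6.3.5.11]{HTT} starts from a left adjoint to the inverse image functor. The following variant asks only for what the axioms provide. In it, $\F$ and $\G$ are arbitrary, and we keep the notation $B_z=z^*f^*B$.

\begin{definition}
An inverse image functor $f^*:\G\to\F$ between Postnikov complete $\infty$-toposes is \textbf{admissible} if:
\begin{enumerate}
\item[(P)] for each $k$, it preserves dependent products of $k$-truncated families;
\item[(C)] for each map $A\to W$ in $\F$ there are a cover $W'\to W$, a map $z:W'\to f^*Z$, a family $B$ over $Z$, and a cover $B_z\to A\times_WW'$ over $W'$.
\end{enumerate}
\end{definition}

Pullback functors preserve dependent products, and slices are Postnikov complete by Lemma~\ref{lem:post}. So if $f^*$ is admissible, then so is the functor $\G/Z\to\F/W$ given by $B\mapsto B_z$, for every $z:W\to f^*Z$. For (C), one replaces the object of $\G$ that occurs there by its product with $Z$.

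\begin{lemma}\label{lem:corep}
Let $f^*$ be admissible. The functor $X\mapsto\Map(1,f^*X)$ is corepresented by an object $\Gamma$ of $\G$ and an element $\gamma:1\to f^*\Gamma$. The functor $g^*:\G/\Gamma\to\F$ given by $X\mapsto X_\gamma$ is admissible and fully faithful.
\end{lemma}
\begin{proof}
A product of objects is a dependent product over a constant object. By (P), $f^*$ therefore preserves small products of $k$-truncated objects, and hence all small limits of such objects. So the restriction of $\Map(1,f^*-)$ to the $k$-truncated objects is accessible and preserves limits. By \cite[5.5.2.7]{HTT}, it is corepresented by a $k$-truncated object $\Gamma_k$ and an element $\gamma_k:1\to f^*\Gamma_k$.

The universal properties give $\tau_k\Gamma_{k+1}\simeq\Gamma_k$, compatibly with the $\gamma_k$. Let $\Gamma:=\lim\Gamma_k$, so that $\tau_k\Gamma\simeq\Gamma_k$. Since $f^*$ preserves truncations, $f^*\Gamma\simeq\lim f^*\Gamma_k$, and the $\gamma_k$ assemble to an element $\gamma$. For every $X$ in $\G$ it induces
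\[\Map(\Gamma,X)\simeq\lim_k\Map(\Gamma_k,\tau_kX)\simeq\lim_k\Map(1,f^*\tau_kX)\simeq\Map(1,f^*X).\]

Taking fibers, we see that for any $X\to\Gamma$ the sections of $X$ over $\Gamma$ are the global elements of $g^*X$. If $X$ is a truncated object of $\G/\Gamma$, apply this to an exponential $X^Y$ and use (P). We obtain $\Map_\Gamma(Y,X)\simeq\Map(g^*Y,g^*X)$. The same holds for all $X$ by passing to the limit of the Postnikov towers of $X$ and $g^*X$.
\end{proof}

\begin{proposition}\label{prop:equiv}
A fully faithful admissible functor is an equivalence.
\end{proposition}
\begin{proof}
We first show by induction on $k$ that every such functor $f^*:\G\to\F$ has all $k$-truncated objects in its essential image. This is clear for $k=-2$. Let $k\geq-1$, and let $A$ be a $k$-truncated object of $\F$.

By (C), there are a cover $W\to1$ and a cover $B_z\to A\times W$ over $W$. Apply Lemma~\ref{lem:corep} to the admissible functor $\G\to\F/W$. It gives a map $w:W\to f^*\Gamma_W$ such that $h^*:\G/\Gamma_W\to\F/W$, $X\mapsto X_w$, is fully faithful and admissible. By the universal property of $w$, the map $z$ factors through $w$. Hence $B_z\simeq h^*B'$ for some $B'$.

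Consider the \v{C}ech nerve of $h^*B'\to A\times W$ in $\F/W$. Its $n$-th term maps to $h^*(B'^{\,n+1})$ by a pullback of an iterated diagonal of $A$, and this map is $(k-1)$-truncated. The functor induced by $h^*$ on the slices over $B'^{\,n+1}$ is fully faithful and admissible. By the induction hypothesis, each term of the nerve lies in the essential image of $h^*$. By full faithfulness the whole nerve lifts to $\G/\Gamma_W$. Its colimit $X$ satisfies $X_w\simeq A\times W$. Replacing $X$ by its $k$-truncation, we may assume that $X\to\Gamma_W$ is $k$-truncated.

It remains to descend along $W\to1$. Let $V$ classify the $k$-truncated families in a universe of $\G$ large enough to contain $X$. The type of equivalences between two $k$-truncated types is built from sums, identity types and products of truncated families. By (P), it is preserved by $f^*$. So the image of the universal family over $V$ is univalent. That is, its classifying map $f^*V\to\U$, into a sufficiently large universe of $\F$, is a monomorphism.

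The classifying map $1\to\U$ of $A$ factors through this monomorphism after restriction to $W$, by $W\to f^*\Gamma_W\to f^*V$. Since $W\to1$ is a cover, it factors through $f^*V$ globally. By full faithfulness, the resulting map $1\to f^*V$ comes from a map $1\to V$. Thus $A$ is in the essential image, and the induction is complete.

Now let $A$ be arbitrary. The functor $f^*$ is fully faithful and preserves truncations, so the Postnikov tower of $A$ lifts to a Postnikov tower in $\G$. Let $X$ be its limit. Then $f^*X$ and $A$ have the same Postnikov tower, so they are equivalent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
One direction is Proposition~\ref{prop:sound}. For the other, let $\F$ satisfy the axioms. Let $\E$ be its $\infty$-topos of closed flat types (Proposition~\ref{prop:base}), and let $f^*:\sE\to\F$ be the functor of Section~\ref{sec:pi}. Both $\infty$-toposes are Postnikov complete, and (P) is Theorem~\ref{thm:pi}.

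For (C), let $A$ be a family over $W$ and start from the stage $W\to f^*1$. By Axiom~\ref{ax:cover}, $A$ is locally covered by a type $\sum_{x:X}C_{\alpha(x)}(t)$. After a refinement, $t$, $X$ and $\alpha$ come from $\sE$, by (R2), (R3) and Lemma~\ref{lem:nine}(1) respectively. So this type has the form $B_z$. Taking the coproduct over the members of the refinement gives (C).

By Lemma~\ref{lem:corep} and Proposition~\ref{prop:equiv}, $g^*:\sE/\Gamma\to\F$ is an equivalence. It takes $\Gamma\times\Delta^1$ to $f^*\Delta^1\simeq\two$.
\end{proof}

\begin{corollary}\label{cor:complete}
A sentence of sHoTT holds in every model of Axioms~\ref{ax:dual}--\ref{ax:conv} if and only if it holds in $\sE$ for every Postnikov complete $\infty$-topos $\E$.
\end{corollary}
\begin{proof}
Each such $\sE$ is a model of the axioms. Conversely, every model of the axioms has the form $\sE/\Gamma$, and the type theory of $\sE/\Gamma$ is that of $\sE$ in the context $\Gamma$.
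\end{proof}

\begin{remark}
Structure on $\sE$ that is described by sentences is likewise inherited by the models of the axioms. For instance, Cavallo, Riehl and Sattler \cite{CRS} prove that the base of the universal left fibration of $\sE$ is a Rezk type satisfying directed univalence. Every model of the axioms therefore contains its pullback, a univalent covariant family over a Rezk type. This is the structure assumed in \cite[Section~5]{Bar} in order to compute limits of spaces as dependent products.
\end{remark}

\section{The bisimplicial sets semantics}\label{sec:bisim}

We now single out the classical model among all models of the axioms.

\begin{proof}[Proof of Theorem~\ref{thm:cat}]
The model $s\Sp$ satisfies the axioms by Proposition~\ref{prop:sound}, and its flat propositions are decidable by Lemma~\ref{lem:gen}. Its terminal object is the representable $\Delta^0$, which gives (a) and (b).

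Conversely, write $\F\simeq\sE/\Gamma$ by Theorem~\ref{thm:main}. The maps $\Gamma_n\times\Delta^n\to\Gamma$ cover the terminal object, so by (a) one of them has a section. The component $\Gamma\to\Delta^n$ of this section is a tuple of closed elements of $\two$. By (b), it is constant at a vertex. Hence $\Gamma$ is a retract of the constant simplicial object $\Gamma_n$, and is itself constant. Replacing $\E$ by $\E/\Gamma$, we have $\F\simeq\sE$. By Lemma~\ref{lem:gen}, $\E$ consists of the closed flat types. It remains to show that $H:=\Map(1,-):\E\to\Sp$ is an equivalence.

We claim that a map $A\to B$ in $\E$ is a cover if and only if $HA\to HB$ is surjective on components. One implication follows from (a). For the other, the image of $A\to B$ has a complement $B'$, by excluded middle for flat propositions. This complement has no global element, since $1\not\simeq\emptyset$ by (a). The propositions $\|B'\|$ and $\neg B'$ cover $1$, so one of them holds by (a). The first would give a global element of $B'$, again by (a). Hence $B'$ is empty, which proves the claim.

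Apply the claim to the iterated diagonals of a map. Since $H$ is left exact and $\E$ is hypercomplete, we find that $H$ is conservative.

For a space $K$, let $\underline K$ be the corresponding constant object. It is covered by the points of $K$, so the unit $K\to H\underline K$ is surjective on components by (a). The maps that the unit induces on path spaces are the units for the path spaces of $K$. By induction on $n$, for all $K$ at once, the unit is $n$-connected, so it is an equivalence. A conservative functor with a fully faithful left adjoint is an equivalence.
\end{proof}

We finish with a model showing that duality and local choice for shapes do not by themselves force the semantics to be simplicial.

\begin{example}\label{ex:colour}
Let $\mathcal C$ be the category of pairs $([n],c)$, where $c:[n]\to\{0,1\}$ is an arbitrary colouring of the vertices. A morphism $([m],c')\to([n],c)$ is an operator $\alpha$ with $c'\leq c\circ\alpha$. Let $\F$ be the $\infty$-topos of presheaves on $\mathcal C$, with $\two([n],c):=\Delta([n],[1])$.

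Over the representable $([n],c)$, the cell $C_\alpha(t)$ of the generic point is the representable $([m],c\circ\alpha)$. Faces and segments are thus representable, and they fit together as they do in simplicial sets. So the computations in Proposition~\ref{prop:sound} prove Axiom~\ref{ax:dual} and Axiom~\ref{ax:choice}(1) and (2) in $\F$. Axiom~\ref{ax:conv} holds because $\F$ is a presheaf $\infty$-topos. As in Lemma~\ref{lem:gen}, a flat presheaf inverts restriction to a face with its induced colouring.

Let $A\subseteq1$ consist of the simplices all of whose vertices have colour $0$. The object $([0],1)$ is terminal in $\mathcal C$, so if Axiom~\ref{ax:cover} held, it would have a global witness for $A$. Then $t$ is a vertex, and each cell is empty or has a global point. Keeping the summands of $X$ with inhabited cells, we obtain a cover of $A$ by a closed flat type. This type has an element at the vertex of colour $0$, and hence one at the edge coloured $(0,1)$. But $A$ has no element at that edge. So Axiom~\ref{ax:cover} fails, and by Proposition~\ref{prop:sound} this model is not a slice of any $\sE$.
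\end{example}

\end{document}
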